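# On the Injectivity Theorem for Functors with Transfers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zainoulline proved that a homotopy invariant functor $\mathfrak F$ with transfers, subject to two further axioms, has injective restriction map $\mathfrak F(R)\to\mathfrak F(K)$, where $R$ is a local ring of a smooth variety over an infinite field and $K$ is its fraction field. We give a short proof under the same axioms and over an arbitrary field. The three geometric lemmas behind the original proof are replaced by three applications of division with remainder.

---

Let $A$ be a smooth domain over a field $k$, let $R=A_{\mathfrak p}$ be one of its local rings, and let $K$ be the fraction field. Consider a covariant functor $\mathfrak F$ from $A$-algebras to abelian groups. The main theorem of [Za] says that, for infinite $k$, five axioms on $\mathfrak F$ force $\mathfrak F(R)\to\mathfrak F(K)$ to be injective. It is applied there to Grothendieck's conjecture on principal homogeneous spaces for special linear and special unitary groups. We reprove this theorem for every $k$ (sections 1 and 2).

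The proof in [Za] rests on Quillen's presentation lemma [Qu, §7, 5.12] and on two lemmas of Ojanguren and Panin [OP, 8.2 and 10.1]. The same route is followed in [PZ]. Later proofs of related statements use elementary fibrations [Pa], ample line bundles on a compactified curve [DK, §7], or Quillen's lemma together with Zariski's main theorem [GiP].

Here all three lemmas are replaced by one observation: if $B$ is finite projective over $C[x]$ and $b\in B$, then $B/(x^n-b)$ is finite projective over $C$ for large $n$. We apply it to three kinds of equations:

- $x_i^{n_i}=y_i$ cut out a relative curve, in place of Quillen's lemma;
- $x^n=zg$ presents a localization of that curve, in place of [OP, 8.2];
- $x^n=(1-t)y+t$ defines the homotopy, in place of [OP, 10.1].

We never require the curve or the homotopy to be smooth. No compactification and no general position argument is needed, and so the size of $k$ plays no role.

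The plan of comparing the transfers from two fibres of a family over the affine line is that of [Vo], [OP] and [Za]. Forcing finiteness by adding a high power goes back to Nagata's proof of Noether normalization. Mohan Kumar [MK] applies that device to generators of $I/I^2$, and Achinger [Ac], building on [Ke], applies it to étale coordinates in positive characteristic. Linear interpolation between two equations is a standard source of homotopies; see [GaP] and [DK]. Our contribution is to derive the whole geometric part of the theorem from the observation above.

## Agreements

Rings are commutative, noetherian and unital; the zero ring is allowed. The field $k$ is arbitrary, and $\mathfrak m_R$ is the maximal ideal of $R$.

An algebra is *finite projective* if it is finitely generated and projective as a module. For elements $x_1,\dots,x_d$ of a $C$-algebra, "finite projective over $C[x_1,\dots,x_d]$" refers to the map from the polynomial ring sending the variables to these elements.

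We write $\mathfrak F_R$ for the restriction of $\mathfrak F$ to $R$-algebras. The image of a class $\alpha$ in the value of a functor at $T$ is denoted by $\alpha_T$, or by $\varphi_*\alpha$ when the homomorphism $\varphi$ has a name.

An *augmentation* of an $R$-algebra $B$ is an $R$-algebra map $B\to R$. Its kernel $J$ satisfies
$$J/J^2\cong\Omega_{B/R}\otimes_BR.\tag{$*$}$$

Apart from basic commutative algebra, we use two textbook facts.

**(N)** *Noether normalization* [Bo, V, §3.1, Theorem 1]. If $A$ is a finitely generated $k$-domain of dimension $d$ and $f\in A$ is a nonzero non-unit, then $A$ is finite over a polynomial subring $k[u_1,\dots,u_d]$ with $u_1\in fA$.

**(P)** [Ei, Corollary 18.17]. If this $A$ is smooth over $k$, then it is a projective $k[u_1,\dots,u_d]$-module.

## 1. Constant Case

The following four axioms are taken from [Za].

**C** (continuity). If $S$ is an $A$-algebra essentially smooth over $k$ and $M\subset S$ is a multiplicative set, then $\varinjlim_{g\in M}\mathfrak F(S_g)\to\mathfrak F(M^{-1}S)$ is bijective.

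**TE** (existence of transfers). Each finite projective $R$-algebra $T$ comes with a homomorphism $\operatorname{Tr}^T\colon\mathfrak F_R(T)\to\mathfrak F_R(R)$.

**TA** (additivity). For such $T$ and $\gamma\in\mathfrak F_R(R\times T)$, one has $\operatorname{Tr}^{R\times T}(\gamma)=\gamma_R+\operatorname{Tr}^T(\gamma_T)$.

**TB** (base change and homotopy invariance). If $H$ is a finite projective $R[t]$-algebra with fibres $H_0=H/(t)$ and $H_1=H/(t-1)$, then every $\gamma\in\mathfrak F_R(H)$ satisfies $\operatorname{Tr}^{H_0}(\gamma_{H_0})=\operatorname{Tr}^{H_1}(\gamma_{H_1})$.

As in [Za], **TA** is read as applying to any decomposition of an $R$-algebra into a product $R\times T$.

**Theorem (Constant Case).** *Suppose that $\mathfrak F$ is the restriction of a functor on $k$-algebras and satisfies* **C**, **TE**, **TA**, **TB**. *Then $\mathfrak F(R)\to\mathfrak F(K)$ is injective.*

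Subsection 1.1 proves the observation from the introduction. We use it to construct the homotopy in 1.2 and the curve in 1.3. The theorem follows in 1.4.

### 1.1. Division Lemma

**Lemma 1 (Division Lemma).** *Let $C$ be a ring, $B$ a finite projective $C[x]$-algebra, and $b\in B$. For all large $n$, the $C$-algebra $B/(x^n-b)$ is finite projective.*

*Proof.* Choose a $C[x]$-module $Q$ with $B\oplus Q\cong C[x]^r$. Let $U$ be the matrix of the endomorphism that is multiplication by $b$ on $B$ and zero on $Q$. Take $n\ge1$ larger than the degrees of all entries of $U$.

Then $x^n-U$ is a monic matrix polynomial of degree $n$. By division with remainder, every vector of $C[x]^r$ is uniquely of the form $(x^n-U)v+w$ with $\deg w<n$. So the cokernel of $x^n-U$ is a free $C$-module of rank $nr$. This cokernel is $B/(x^n-b)\oplus Q/x^nQ$. ∎

### 1.2. Specialization Lemma

By a *pointed curve* we mean a triple $(B,\varepsilon,x)$, where $B$ is an $R$-algebra, $\varepsilon$ is an augmentation with kernel $J$, and $x\in B$, such that:

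**S1.** $B$ is finite projective over $R[x]$;

**S2.** $x\in J^2$;

**S3.** the module $J/J^2$ is generated by one element.

By **S1**, the ring $B/xB$ is finite over $R$. Hence only finitely many maximal ideals of $B$ contain $x$.

**Lemma 2 (Specialization Lemma).** *Let $(B,\varepsilon,x)$ be a pointed curve, and let $\mathfrak F_R$ satisfy* **TE**, **TA**, **TB**. *If $\beta\in\mathfrak F_R(B)$ vanishes in $\mathfrak F_R(B_x)$, then $\varepsilon_*\beta=0$.*

*Proof.* **I.** Let $\mathfrak n_1,\dots,\mathfrak n_s$ be the maximal ideals of $B$ that contain $x$ but not $J$. The ideals $J^2,\mathfrak n_1,\dots,\mathfrak n_s$ are pairwise comaximal. By **S3** and the Chinese remainder theorem, some $y\in J$ generates $J/J^2$ and is congruent to $1$ modulo every $\mathfrak n_i$. Then
$$J=(x,y).$$
Indeed, at a maximal ideal containing $J$ this follows from Nakayama's lemma. At any other maximal ideal, $x$ or $y$ is a unit.

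**II.** Apply Lemma 1 with $C=R[t]$ to the algebra $B[t]$. For large $n$,
$$H=B[t]\big/\big(x^n-(1-t)y-t\big)$$
is finite projective over $R[t]$. Its fibres are $H_0=B/(x^n-y)$ and $H_1=B/(x^n-1)$. Since $x$ is a unit in $H_1$, the map $B\to H_1$ factors through $B_x$. Thus $\beta_{H_1}=0$.

**III.** In $H_0$ we have $y=x^n$, so $JH_0=xH_0$. Now **S2** gives $x=cx^2$ for some $c\in H_0$. Hence $e=cx$ is an idempotent with $eH_0=xH_0=JH_0$. Since $x^n-y\in J$, we have $H_0/JH_0=B/J=R$. Therefore
$$H_0=R\times T,\qquad T=H_0/(1-e),$$
and the first projection is induced by $\varepsilon$.

The algebra $T$ is finite projective over $R$, being a direct factor of $H_0$. In $T$ we have $cx=1$, so $\beta_T=0$. Axioms **TA** and **TB**, the latter applied to $\beta_H$, now give
$$\varepsilon_*\beta=\varepsilon_*\beta+\operatorname{Tr}^T(\beta_T)=\operatorname{Tr}^{H_0}(\beta_{H_0})=\operatorname{Tr}^{H_1}(\beta_{H_1})=0.\qquad∎$$

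### 1.3. A substitute for Quillen's Trick

Put $S=A\otimes_kR$. It is an $A$-algebra through the first factor and an $R$-algebra through the second. Multiplication $\varepsilon\colon S\to R$ is an augmentation, and its restriction to $A$ is the inclusion $A\to R$.

**Lemma 3.** *Let $0\ne f\in\mathfrak p$. There are a quotient ring $B$ of $S$ through which $\varepsilon$ factors, and an element $x\in fB$, such that $(B,\varepsilon,x)$ is a pointed curve. Here $f$ acts through the first factor of $S$.*

*Proof.* Let $d=\dim A$ and $I=\ker\varepsilon$. By $(*)$, the $R$-module $I/I^2\cong\Omega_{A/k}\otimes_AR$ is free of rank $d$. Lift a basis to $y_1,\dots,y_d\in I$.

Choose $u_1,\dots,u_d$ by **(N)**, and view them in $S$ through the first factor. By **(P)** and base change, $S$ is finite projective over $R[u_1,\dots,u_d]$. Put
$$r_i=\varepsilon(u_i)\in R,\qquad x_i=u_i(u_i-r_i)^2\in S.$$
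Then $x_i\in I^2$ and $x_1\in fS$. Each $x_i$ is a monic cubic in $u_i$ over $R$, so $S$ is also finite projective over $R[x_1,\dots,x_d]$.

Use Lemma 1 to eliminate $x_d,x_{d-1},\dots,x_2$ in turn. This gives exponents $n_d,\dots,n_2\ge1$ for which
$$B=S\big/\big(x_2^{n_2}-y_2,\ \dots,\ x_d^{n_d}-y_d\big)$$
is finite projective over $R[x_1]$. The relations lie in $I$, so $\varepsilon$ descends to $B$, with kernel $J=IB$. Modulo $I^2$ the relations become $y_2=\dots=y_d=0$. Hence $y_1$ generates $J/J^2$. Take for $x$ the image of $x_1$. ∎

### 1.4. The Proof of Constant Case

Suppose a class in $\mathfrak F(R)$ vanishes in $\mathfrak F(K)$. By **C**, it comes from some $\alpha\in\mathfrak F(A_a)$ with $a\notin\mathfrak p$. Replace $A$ by $A_a$; this changes neither $R$ nor the validity of the axioms. By **C** again, $\alpha_{A_f}=0$ for some nonzero $f\in A$. If $f\notin\mathfrak p$, then $A\to R$ factors through $A_f$ and we are done. It remains to prove the following.

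**Proposition.** *If $\alpha\in\mathfrak F(A)$ and $\alpha_{A_f}=0$ for some nonzero $f\in\mathfrak p$, then $\alpha_R=0$.*

*Proof.* Take $(B,\varepsilon,x)$ from Lemma 3. The maps $A\to B$ and $R\to B$ agree on $k$. As $\mathfrak F$ comes from $k$-algebras, the functors $\mathfrak F$ and $\mathfrak F_R$ coincide on $B$-algebras.

Since $x\in fB$, the map $A\to B_x$ factors through $A_f$. So $\alpha_B$ vanishes over $B_x$, and Lemma 2 yields $\alpha_R=\varepsilon_*\alpha_B=0$. ∎

## 2. Non-Constant Case

Now let $\mathfrak F$ be defined on $A$-algebras only. The two structures on $B$ may then give different groups $\mathfrak F(B)$ and $\mathfrak F_R(B)$. The fifth axiom of [Za] compares them.

**E** (extension property). Let $S$ be an $R$-algebra essentially smooth over $k$, with an augmentation $\varepsilon$ and a homomorphism $A\to S$ whose composite with $\varepsilon$ is the inclusion $A\to R$. Let $\mathfrak m_1,\dots,\mathfrak m_s$ be maximal ideals of $S$, one of which is $\varepsilon^{-1}(\mathfrak m_R)$. Then there exist:

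- **(a)** an element $g\in S\setminus\bigcup_i\mathfrak m_i$ and a finite étale $S_g$-algebra $\tilde S$;
- **(b)** an augmentation $\tilde\varepsilon\colon\tilde S\to R$ extending $\varepsilon$;
- **(c)** a natural transformation $\Phi\colon\mathfrak F\to\mathfrak F_R$ of functors on $\tilde S$-algebras that is the identity at the $\tilde S$-algebra $\tilde\varepsilon\colon\tilde S\to R$.

In (c), $\mathfrak F$ is restricted along $A\to S\to\tilde S$, and $\mathfrak F_R$ along $R\to S\to\tilde S$.

**Theorem (Non-Constant Case).** *Let $k$ be any field, $A$ a smooth $k$-domain, $R=A_{\mathfrak p}$, and $K$ the fraction field. If a functor $\mathfrak F$ from $A$-algebras to abelian groups satisfies* **C**, **TE**, **TA**, **TB** *and* **E**, *then $\mathfrak F(R)\to\mathfrak F(K)$ is injective.*

The only new point is that pointed curves survive the passage from $S$ to $\tilde S$.

**Lemma 4.** *Let $(B,\varepsilon,x)$ be a pointed curve, and let $g\in B$ be invertible modulo $x$. Let $\tilde B$ be a finite étale $B_g$-algebra with an augmentation $\tilde\varepsilon$ extending $\varepsilon$. Then $(\tilde B,\tilde\varepsilon,x^n/g)$ is a pointed curve for all large $n$.*

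*Proof.* Let $z$ be a variable, and apply Lemma 1 with $C=R[z]$ to $B[z]$. For large $n$, the algebra $D=B[z]/(x^n-zg)$ is finite projective over $R[z]$.

The elements $g$ and $x^n$ generate the unit ideal of $B$, and $x^n\in gD$. So $g$ is a unit in $D$. Consequently $D=B_g$, with $z$ mapping to $x^n/g$. Since $\tilde B$ is finite projective over $B_g$, we obtain **S1**.

Let $\tilde J=\ker\tilde\varepsilon$. Condition **S2** holds because $J\tilde B\subset\tilde J$. Finally, $B\to\tilde B$ is étale, so $\Omega_{\tilde B/R}=\Omega_{B/R}\otimes_B\tilde B$. By $(*)$ we get $\tilde J/\tilde J^2\cong J/J^2$, which gives **S3**. ∎

*Proof of the theorem.* Axiom **E** also persists when $A$ is replaced by $A_a$. So the reduction in 1.4 applies, and we must prove the Proposition under the present hypotheses. Let $\alpha$ and $f$ be as stated there.

**I.** Take $S=A\otimes_kR$ and the pointed curve $(B,\varepsilon,x)$ of Lemma 3. The ring $S$ is a localization of $A\otimes_kA$, hence essentially smooth over $k$.

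Let $\mathfrak m_1,\dots,\mathfrak m_s$ be the preimages of the maximal ideals of $B/xB$ under the surjection $S\to B/xB$. One of them is $\varepsilon^{-1}(\mathfrak m_R)$, because $\varepsilon$ factors through $B/xB$. Applying **E** to $S$ and these ideals gives $g$, $\tilde S$, $\tilde\varepsilon$ and $\Phi$. As $g$ lies in no $\mathfrak m_i$, it is invertible in $B/xB$.

**II.** The algebra $\tilde B=B\otimes_S\tilde S$ is finite étale over $B_g$. It has the augmentation $\varepsilon\otimes\tilde\varepsilon$, which we again call $\tilde\varepsilon$. By Lemma 4, $(\tilde B,\tilde\varepsilon,z)$ is a pointed curve for $z=x^n/g$ and large $n$. Moreover $z\in f\tilde B$, so $A\to\tilde B_z$ factors through $A_f$. Hence $\alpha_{\tilde B_z}=0$.

**III.** Both $\tilde B\to\tilde B_z$ and $\tilde\varepsilon\colon\tilde B\to R$ are maps of $\tilde S$-algebras. By **E**(c), the following diagram commutes:
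$$
\begin{array}{ccccc}
\mathfrak F(\tilde B_z)&\longleftarrow&\mathfrak F(\tilde B)&\xrightarrow{\ \tilde\varepsilon_*\ }&\mathfrak F(R)\\
\downarrow{\scriptstyle\Phi}&&\downarrow{\scriptstyle\Phi}&&\|\\
\mathfrak F_R(\tilde B_z)&\longleftarrow&\mathfrak F_R(\tilde B)&\xrightarrow{\ \tilde\varepsilon_*\ }&\mathfrak F_R(R)
\end{array}
$$
Put $\beta=\Phi(\alpha_{\tilde B})$. The left square shows that $\beta$ vanishes over $\tilde B_z$. The right square shows that $\tilde\varepsilon_*\beta=\alpha_R$. By Lemma 2, $\alpha_R=0$. ∎

## 3. Applications

Our axioms are those of [Za], so the theorem of section 2 can be substituted wherever that paper invokes its main theorem.

Assume $k$ is infinite of characteristic different from $2$. In [Za, §§3–4] the axioms are verified for the functors
$$T\mapsto T^*/\mathrm{Nrd}(\mathcal A_T^*)\qquad\text{and}\qquad T\mapsto \mathrm U(Z_T)/\mathrm{Nrd}(\mathrm U(\mathcal A_T)).$$
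Here $\mathcal A$ is an Azumaya algebra, which in the second case carries a unitary involution and has centre $Z$. Injectivity for the first functor gives Grothendieck's conjecture for $\mathrm{SL}_{1,\mathcal A}$ over $R$. Injectivity for the second, combined with the main result of [OP], gives it for $\mathrm{SU}_{1,\mathcal A}$.

These verifications are separate from the main theorem, and we do not reprove them. They use infinite residue fields, so we make no new claim about these two groups over finite fields.

## References

[Ac] P. Achinger, *Wild ramification and $K(\pi,1)$ spaces*, Invent. Math. 210 (2017).

[Bo] N. Bourbaki, *Commutative Algebra*, Chapters 1–7, Springer.

[DK] A. Druzhinin, H. Kolderup, *Cohomological correspondence categories*, arXiv:1808.05803.

[Ei] D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Graduate Texts in Math. 150, Springer, 1995.

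[GaP] G. Garkusha, I. Panin, *Homotopy invariant presheaves with framed transfers*, arXiv:1504.00884.

[GiP] S. Gille, I. Panin, *On the Gersten conjecture for hermitian Witt groups*, arXiv:2201.10715.

[Ke] K. Kedlaya, *More étale covers of affine spaces in positive characteristic*, arXiv:math/0303382.

[MK] N. Mohan Kumar, *On two conjectures about polynomial rings*, Invent. Math. 46 (1978), 225–236.

[OP] M. Ojanguren, I. Panin, *Rationally trivial hermitian spaces are locally trivial*, Math. Z. 237 (2001), 181–198. Lemma numbers are as quoted in [Za].

[Pa] I. Panin, *Nice triples and a moving lemma for motivic spaces*, arXiv:1707.01755.

[PZ] I. Panin, K. Zainoulline, *Variations on the Bloch–Ogus theorem*, arXiv:math/0203128.

[Qu] D. Quillen, *Higher algebraic K-theory I*, Lecture Notes in Math. 341, Springer, 1973.

[Vo] V. Voevodsky, *Cohomological theory of presheaves with transfers*, in Cycles, Transfers, and Motivic Homology Theories, Ann. of Math. Studies 143, 2000.

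[Za] K. Zainoulline, *On Grothendieck's conjecture about principal homogeneous spaces for some classical algebraic groups*, arXiv:math/9902132.
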